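# Global well-posedness below the energy space and unconditional uniqueness for the Maxwell–Schrödinger system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Maxwell–Schrödinger system on $\mathbb R^{1+3}$, in the Coulomb gauge, is globally well-posed in $H^s\times H^\sigma\times H^{\sigma-1}$ for $2/3<s\le1$ and $5/6<\sigma\le 1$. The data may be large, and both the particle and the field may have infinite energy. Local well-posedness holds for $s>7/8-\sigma/4$. Throughout this range, uniqueness holds among all bounded weak solutions. In particular, finite energy weak solutions are unique and conserve energy.

## 1. Introduction

We study
$$
i\partial_tu=(H+\phi)u,\qquad \Box A=\mathcal PJ,\qquad \operatorname{div}A=0. \tag{MS}
$$
Here $\mathcal P$ is the Helmholtz projection, $\nabla_A=\nabla-iA$, $\phi=(-\Delta)^{-1}|u|^2$, $J=J(u,u)$, and
$$
H=-\nabla_A^2=-\Delta+V,\qquad V=2iA\cdot\nabla+|A|^2,\qquad J(a,b)=\operatorname{Im}(\bar a\nabla_Ab+\bar b\nabla_Aa).
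$$
The signs are those of [NW]. With them the charge $\|u\|_2^2$ and the energy
$$\|\nabla_Au\|_2^2+\tfrac12\big(\|A_t\|_2^2+\|\nabla A\|_2^2+\|\nabla\phi\|_2^2\big)$$
are conserved.

Let $X^{s,\sigma}$ be the space of $(u,A,A_t)\in H^s\times H^\sigma\times H^{\sigma-1}$ with $A,A_t$ real and divergence free. A *weak solution* on a compact interval $I$ is a distributional solution in $L^\infty(I;X^{s,\sigma})$. We take its weakly continuous representative.

### Previous results

Guo, Nakamitsu and Strauss [GNS] constructed global weak solutions in the energy space $X^{1,1}$, without uniqueness. Nakamura and Wada [NW] proved global existence and uniqueness in $C_tX^{s,\sigma}$ for a range of exponents with $s\ge11/8$ and $\sigma>1$.

The best low regularity results known to us are those of Bejenaru and Tataru [BT]. They proved global well-posedness in $X^{1,1}$, with uniqueness among limits of regular solutions or in an auxiliary space. In [BT, Remark 2] they note that their method gives local well-posedness in $X^{s,1}$ for $s>3/4$, and local a priori bounds for $s>1/2$.

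### The new result

**Theorem 1.** *Let $\frac56<\sigma\le1$ and $\frac78-\frac\sigma4<s\le1$.*

**(a)** *For every $R$ there is $T>0$ such that all data of norm at most $R$ in $X^{s,\sigma}$ have a solution in $C([-T,T];X^{s,\sigma})$. It depends continuously on the data.*

**(b)** *Weak solutions are unique. More precisely, if two weak solutions are bounded by $R$ in $L^\infty(I;X^{s,\sigma})$, their distance in $L^\infty(I;X^{0,1/2})$ is at most $C(R,|I|)$ times their distance in $X^{0,1/2}$ at any one time.*

**(c)** *If $s>\frac23$, the solution is global, and it depends continuously on the data on every bounded time interval. If also $s<1$, its norm grows at most polynomially.*

Since $\frac78-\frac\sigma4<\frac23$, part (c) covers the whole rectangle $\frac23<s\le1$, $\frac56<\sigma\le1$.

| | [BT] | Theorem 1 |
|---|---|---|
| Global well-posedness | $s=\sigma=1$ | $s>2/3,\ \sigma>5/6$ |
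| Local well-posedness, $\sigma=1$ | $s>3/4$ | $s>5/8$ |
| Uniqueness | conditional | all weak solutions |

By (b), every weak solution in $L^\infty_{\rm loc}X^{1,1}$ is the solution of [BT]. It is therefore strongly continuous and conserves energy. We do not claim that our exponents are optimal.

### Method

We use no parametrix. A flux identity bounds $u$ in the lateral spaces $L^\infty_eL^2$ of [IK]. This bound controls the distance of the space-time spectrum of $u$ from the paraboloid. Localizing the Zakharov estimate of Bejenaru and Herr [BH] to slabs then gives a trilinear estimate that closes the flux identity. For $\sigma=1$ and three comparable frequencies $\lambda$, it gains $\lambda^{-1/4}$ over the estimate in [BT]. The treatment of nonresonant interactions and the use of $X^{0,1/2}$ for differences follow [BT].

For (c) we combine the $I$-method [CKSTT] with Bourgain's splitting [Bo] of the field. The modified energy is built from resolvents of the magnetic operator $H$. Covariant norms were used at higher regularity in [NW, BT].

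### Notation and standard tools

The letters $\kappa,\lambda,\mu,\nu,h,d$ denote dyadic numbers $\ge1$. We write $u_\lambda=P_\lambda u$ for Littlewood–Paley pieces. "Frequency $\lambda$" means Fourier support in $\langle\xi\rangle\sim\lambda$. The norm of $L^p_tL^q_x$ is $\|\cdot\|_{p,q}$, and $x\vee y=\max(x,y)$. The exponent $\varepsilon>0$ is arbitrarily small and $\delta>0$ is some fixed small number. Both may change from line to line.

We use the Strichartz estimates [KT], the diamagnetic bound $\|f\|_6\lesssim\|\nabla_Af\|_2$, and the product law
$$\dot H^{r_1}\cdot\dot H^{r_2}\subset\dot H^{r_1+r_2-3/2}\qquad(r_1,r_2<\tfrac32,\ r_1+r_2>0),$$
together with its inhomogeneous version. Multiplication by $\Phi$ has norm $\lesssim\|\Phi\|_\infty+\|\nabla\Phi\|_3$ on $\dot H^1$ and on $H^r$ for $|r|\le1$. The Hardy and Sobolev inequalities give
$$\|\phi\|_\infty+\|\nabla\phi\|_3\lesssim\|u\|_{H^{1/2}}^2. \tag{1.1}$$

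We quote one result about (MS), from [NW, Theorems 1.1–1.2] (also [BT, Theorem 1(i)]): *data in $X^{2,2}$ have a global solution in $C(\mathbb R;X^{2,2})$.* We call these solutions *regular*.

## 2. Function spaces and multilinear estimates

### Parameters

For $\Lambda\ge1$ put
$$\Lambda_0=\Lambda^{2/3},\qquad\lambda_*=\lambda\vee\Lambda,\qquad\theta_\lambda=(\lambda_*/\lambda)^{1/2},\qquad p_\lambda=\lambda/\theta_\lambda .$$
We work on time intervals of length at most $1/\Lambda$, in one of two regimes.

- **(L)**, for the local theory: $\Lambda=1$, $M_\lambda=\lambda^m$ and $\gamma_\lambda=\lambda^{1/4+m/2}$, where $0<m\le\frac16$.
- **(G)**, for the global theory: $\Lambda$ is a large power of $8$, $m=\frac16$, $M_\lambda=(\Lambda\lambda_*)^{1/6}$ and $\gamma_\lambda=1+\lambda^{1/2}/M_\lambda$.

Constants never depend on $\Lambda$. In both regimes $M_\lambda$ and $\gamma_\lambda$ are nondecreasing. For $\lambda\gtrsim\Lambda_0$, direct substitution gives
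$$M_\lambda\gamma_\lambda\lesssim\lambda^{1/2},\qquad \frac{M_\lambda^2}{\min(\lambda,\Lambda)}\lesssim\gamma_\lambda\lesssim\lambda^{1/3},\qquad M_\lambda(\lambda/\Lambda)^{1/2}\lesssim\theta_\lambda\gamma_\lambda^2, \tag{2.1}$$
$$\lambda^{1/2}\gamma_\lambda\lesssim\Lambda^{-1/6}p_\lambda,\qquad M_\lambda^2\lambda^{-3/2}\lesssim\Lambda^{1/6}/p_\lambda. \tag{2.2}$$

### Norms

Let $Q_h$ be a smooth dyadic partition of unity in the modulation $\tau+|\xi|^2$, with $Q_{\ge1}=\mathrm{Id}$. Let $Q^w_d$ be the same partition in $|\tau|-|\xi|$.

For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$, the space $L^p_eL^q$ is $L^p$ in $x_e=x\cdot e$ with values in $L^q$ of the other variables, including time. Put
$$\omega_\lambda(h)=1+\min\{\gamma_\lambda,\,M_\lambda(\lambda/h)^{1/2}\},$$
$$\|B\|_W=\|B\|_{\infty,2}+\sup_d d^{1/2}\|Q^w_{\ge d}B\|_{2,2},$$
$$\|u\|_{Z_{\lambda,e}}=\|u\|_{\infty,2}+\lambda^{1/2}\|u\|_{L^\infty_eL^2}+\sup_h\frac{h^{1/2}}{\omega_\lambda(h)}\|Q_{\ge h}u\|_{2,2}.$$
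We write $Z_\lambda$ when $e$ is arbitrary. Different factors in an estimate may use different directions.

These norms are translation invariant, so multipliers with integrable kernels are bounded on them. Multiplication by the indicator $1_K$ of a time interval is also bounded, uniformly in $K$. Indeed, the part of $1_K$ at time frequencies $\gtrsim h$ has $L^2_t$ norm $O(h^{-1/2})$, and the remaining part is bounded and shifts modulations by $\ll h$. A norm on $K$ means the norm of the extension by zero.

**Lemma 2.** *Let $u$ have frequency $\lambda$. Let $B$ have frequency $\mu$ and be supported in a time interval of length at most $1$. Then*
$$\|u\|_{2,6}\lesssim\lambda^\varepsilon\gamma_\lambda\|u\|_{Z_\lambda},\qquad \|B\|_{2,9}\lesssim\mu^{7/9+\varepsilon}\|B\|_W, \tag{2.3}$$
$$\|Bu\|_{2,2}\lesssim(\lambda\mu)^\varepsilon\mu\lambda^{-1/2}\|B\|_W\|u\|_{Z_\lambda}. \tag{2.4}$$

*Proof.* Modulations above a large power of the frequencies involved are handled by Bernstein's inequality. Only logarithmically many modulation blocks remain.

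The block $Q_hu$ is a superposition of time-modulated free waves whose data have total $L^2$ norm $\lesssim h^{1/2}\|Q_hu\|_{2,2}$. The same holds for $Q_d^wB$. Thus (2.3) follows from the $L^2L^6$ Schrödinger and $L^{18/7}L^9$ wave Strichartz estimates.

For (2.4) it suffices to show, on a unit time interval, that
$$\|e^{\pm it|D|}P_\mu f\|_{L^2_eL^\infty}\lesssim\mu^{1+\varepsilon}\|f\|_2 .$$
For $|t|\le1$ the $TT^*$ kernel is bounded by $C\mu^3\langle\mu x_e\rangle^{-1}\langle x_e\rangle^{-1}$, by stationary phase. Its integral in $x_e$ is $O(\mu^2\log 2\mu)$, and Young's inequality concludes. ∎

The next estimate is due to Bejenaru and Herr [BH]. We include a short proof, using a Cauchy–Schwarz argument of the kind found in [IKT].

**Lemma 3.** *Let $u,v$ have frequency $\nu\gg1$ and modulations $\lesssim h_1$, $\lesssim h_2$. Let $B$ have wave modulation $\lesssim d$. Then*
$$\Big|\iint Bu\bar v\Big|\lesssim\nu^{-1/2}(\log\nu)(dh_1h_2)^{1/2}\|B\|_{2,2}\|u\|_{2,2}\|v\|_{2,2}.$$

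*Proof.* We must bound $\iint b(X_1-X_2)f(X_1)g(X_2)$ for $f,g,b\ge0$, where $b$ is supported in $\mathcal C=\{(\tau,k):|\tau\mp|k||\lesssim d\}$.

Cover the pairs of spatial directions of $X_1,X_2$ by pairs of caps of two kinds:

- caps of radius $c\vartheta$ whose axes, as lines, make an angle $\sim\vartheta$, with $\vartheta\in[C/\nu,1]$ dyadic;
- caps of radius $O(1/\nu)$.

At each scale the caps overlap boundedly, and each occurs in $O(1)$ pairs. It therefore suffices to prove the bound, without the logarithm, for one pair. Let $S_1,S_2$ be the corresponding support regions, with their spatial parts enlarged to convex truncated cones.

For the second kind, $|S_1\cap(X_2+\mathcal C)|\lesssim h_1d/\nu$. Indeed, the cone has cross-section $O(1)$, and $|\xi|^2\pm|\xi-\xi_2|$ has derivative $\sim\nu$ along it. Cauchy–Schwarz gives the bound.

For the first kind, let $F(X)=\int f(X_1)g(X_1-X)\,dX_1$. Then
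$$\|F\|_{L^2(\mathcal C)}^2=\int_{\mathcal C}\iint\big[f(X_1)g(X_2)\big]\big[f(X_2+X)g(X_1-X)\big]dX_1dX_2\,dX .$$
Cauchy–Schwarz between the two brackets bounds this by $\|f\|_2^2\|g\|_2^2$ times
$$\sup_{X_1,X_2}\big|\{X\in\mathcal C:\ X_2+X\in S_1,\ X_1-X\in S_2\}\big|.$$
Choose the $k_3$ axis perpendicular to both cap axes. Fix $\tau\mp|k|$ and $k_3$, which range over intervals of lengths $O(d)$ and $O(\nu\vartheta)$.

Consider the two Schrödinger modulations as functions of $(k_1,k_2)$. Their gradients have size $\sim\nu$ and lie in two convex cones of aperture $O(c\vartheta+1/\nu)$ about the respective axes. The same holds for averages of the gradients along segments. So these two functions define an injective map on a convex domain, with Jacobian $\gtrsim\nu^2\vartheta$. The measure above is therefore
$$\lesssim d\cdot\nu\vartheta\cdot\frac{h_1h_2}{\nu^2\vartheta}=\frac{dh_1h_2}{\nu}.\qquad∎$$

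**Lemma 4 (main trilinear estimate).** *Let $B,u,v$ have frequencies $\mu,\kappa,\nu$, with $\mu,\kappa\lesssim\nu$ and $\nu\gtrsim\Lambda_0$. Let $B$ be supported in a time interval of length at most $1/\Lambda$. Then*
$$\Big|\iint Bu\bar v\Big|\lesssim\nu^\varepsilon\kappa^{1/2}\nu^{-1}\gamma_\nu\|B\|_W\|u\|_{Z_\kappa}\|v\|_{Z_\nu}.$$

*Proof.* Normalize the three norms to $1$. The case $\nu\lesssim1$ follows from Bernstein's inequality.

*Case $\kappa\ll\nu$.* Let $\Pi$ be a smooth cutoff to time frequencies $|\tau|\le c\nu^2$, and let $\tilde\Pi$ be a slightly larger one. The integral equals
$$\iint\Big[(1-\Pi)B\cdot u\bar v+\Pi B\cdot(1-\Pi)u\cdot\bar v+\Pi B\cdot\Pi u\cdot\overline{\tilde\Pi v}\Big].$$
The functions $(1-\Pi)B$, $(1-\Pi)u$ and $\tilde\Pi v$ have modulation $\gtrsim\nu^2$. Since $M_\nu\lesssim\nu^{1/2}$, their $L^2L^2$ norms are $O(\nu^{-1})$. Estimate the three terms in
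$$L^2L^2\times L^2L^\infty\times L^\infty L^2,\qquad L^\infty L^2\times L^2L^3\times L^2L^6,\qquad L^\infty L^2\times L^2L^\infty\times L^2L^2,$$
using (2.3) and Bernstein's inequality for $u$.

*Case $\kappa\sim\nu$.* By Bernstein's inequality we may remove time frequencies above $\nu^{10}$. This leaves $O(\log\nu)$ modulation blocks for each factor. Group all wave modulations $\le\Lambda$ into one block with $d=\Lambda$. Since $\|B\|_{2,2}\lesssim\Lambda^{-1/2}$, each block $B^d$ satisfies $d^{1/2}\|B^d\|_{2,2}\lesssim1$.

By symmetry, consider $Q_{h_1}u$ and $Q_{h_2}v$ with $h_1\le h_2$. Put $h_0=c\nu\min(\nu,\Lambda)$. If $h_1>h_0$, Lemma 3 suffices, because $\omega_\nu(h_0)^2\lesssim\gamma_\nu$ by (2.1).

If $h_1\le h_0$, put $r=\nu/h_1$, and let $e$ be the direction in the norm of $u$. Choose a real Schwartz function $\chi$ with $\hat\chi$ supported in $[-1,1]$ and $\int\chi^3=1$. Insert $1=\int\chi_y^3\,dy$, where $\chi_y=\chi(x_e/r-y)$. Multiplication by $\chi_y$ shifts frequencies by at most $1/r\le c\min(\nu,\Lambda)$. Hence Lemma 3 applies to $\chi_yB^d$, $\chi_yQ_{h_1}u$, $\chi_yQ_{h_2}v$ with the same parameters.

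The symbol of $Q_{h_1}P_{\sim\nu}$ has $\xi_e$-derivative $O(r)$. Commuting this operator with $\rho=i+x_e/r-y$ gives
$$\|\chi_yQ_{h_1}u\|_{2,2}\lesssim\|\rho^{-1}u\|_{2,2}\lesssim r^{1/2}\|u\|_{L^\infty_eL^2}\lesssim h_1^{-1/2}.$$
Apply Cauchy–Schwarz in $y$ to the other two factors. The resulting bound is $\nu^{-1/2}(\log\nu)\,\omega_\nu(h_2)\lesssim\nu^{-1/2+\varepsilon}\gamma_\nu$. ∎

If $B$ is divergence free, the derivative in a current can be moved to the factor of lower frequency. For unit norms and $|K|\le1/\Lambda$, Lemma 4 and (2.4) then give
$$\Big|\int_K\!\int (B\cdot\nabla u)\bar v\Big|=\Big|\int_K\!\int (B\cdot\nabla\bar v)u\Big|\lesssim\nu^\varepsilon\kappa\min\big\{\gamma_\nu\kappa^{1/2}\nu^{-1},\ \mu\nu^{-1/2}|K|^{1/2}\big\}. \tag{2.5}$$

### The wave equation

On an interval $K$ with $|K|\le1$, let $\{J\}_\mu$ be the supremum of $|\int_K\int B\cdot J|$ over divergence free $B$ of frequency $\mu$ with $\|B\|_W\le1$. If $\Box A=\mathcal PJ$, with Duhamel part $\tilde A$, then
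$$\mu\|A_\mu\|_{W(K)}+\|\partial_tA_\mu\|_{W(K)}\lesssim\mu\|A_\mu\|_{\infty,2}+\|\partial_tA_\mu\|_{\infty,2}+\{J\}_\mu, \tag{2.6}$$
$$\mu\|\tilde A_\mu\|_{\infty,2}+\|\partial_t\tilde A_\mu\|_{\infty,2}\lesssim\{J\}_\mu. \tag{2.7}$$

For (2.7), test against free waves multiplied by indicators of intervals. At frequency $1$, recover $\tilde A$ by integrating $\partial_t\tilde A$.

For (2.6), apply $\partial_t+i\langle D\rangle$ to $1_K(\partial_t-i\langle D\rangle)A_\mu$. The result is $1_K(\mathcal PJ+A)_\mu$ plus two Dirac masses in time. Test this against functions with $|\tau+\langle\xi\rangle|\sim d$, whose $W$ norm is $\lesssim d^{1/2}\|\cdot\|_{2,2}$.

## 3. The linear magnetic Schrödinger equation

Using an angular partition of unity, write $P_\lambda=\sum_eP_{\lambda,e}$ with real symbols supported in $\xi\cdot e\ge|\xi|/2$. For $\lambda=1$ put $P_{1,e}=P_1/6$.

Suppose that $v$ has frequency $\lambda$, with $\xi\cdot e\gtrsim\lambda$ on its Fourier support if $\lambda>1$. Cauchy–Schwarz in $\xi_e$, and in $\tau$, gives
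$$\|Q_hv\|_{L^\infty_eL^2}\lesssim\min(h/\lambda,\lambda)^{1/2}\|Q_hv\|_{2,2},\qquad\|Q_hv\|_{Z_{\lambda,e}}\lesssim h^{1/2}\|Q_hv\|_{2,2}. \tag{3.1}$$

Fix an interval $I$ with $|I|\le1/\Lambda$, a number $0<\eta\le m$, and $\alpha\in[0,\frac54]$. In regime (G) we always take $\alpha=0$. Assume that $A$ is real and divergence free, and that
$$\|A_\mu\|_{W(K)}\lesssim\mu^{-1}\mu_*^{-\eta}M_\mu\qquad\text{for all }K\subset I\text{ with }|K|\le\mu^{-\alpha}. \tag{3.2}$$
Taking suprema over $e$ and over $K\subset I$ with $|K|\le\lambda^{-\alpha}$, define
$$[u]_\lambda=\sup\|P_{\lambda,e}u\|_{Z_{\lambda,e}(K)},\qquad [G]^*_\lambda=\sup\ \sup_{\|\psi\|_{Z_{\lambda,e}}\le1}\Big|\int_K\langle P_{\lambda,e}G,\psi\rangle\,dt\Big|.$$
Call a positive sequence $z$ *admissible* if, with fixed constants,
$$p_\kappa z_\kappa\lesssim p_\lambda z_\lambda,\qquad \frac{\lambda^\alpha z_\lambda}{p_{\lambda\vee\Lambda_0}}\lesssim\frac{\kappa^\alpha z_\kappa}{p_{\kappa\vee\Lambda_0}}\qquad(\kappa\le\lambda). \tag{3.3}$$

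**Proposition 5.** *Let $u\in L^\infty(I;H^{1/2})$ solve $i\partial_tu=Hu+F+G$, with $F,G\in L^1H^{-2}$. Suppose that $[u]_\lambda$ is bounded by some admissible sequence, of any size. Let $z$ be admissible, put $E_\lambda=\|u_\lambda\|_{\infty,2}$, and assume:*

1. *$E_\lambda\lesssim z_\lambda$ for all $\lambda$, and $\theta_\lambda E_\lambda\lesssim z_\lambda$ for $\lambda\ge\Lambda_0$.*
2. *$E_\lambda\|F_\lambda\|_{1,2}\lesssim z_\lambda^2$ and $[G]_\lambda^*\lesssim\lambda^{-\delta}z_\lambda$.*
3. *For each fixed dyadic $C\ge 1$, the function $U=P_{\le C\Lambda_0}u$ satisfies $\|U\|_{2,\infty}\lesssim_C\Lambda^{1/3}z_{\Lambda_0}$, and $E_\lambda\|P_\lambda VU\|_{1,2}\lesssim_C z_\lambda^2$ for $\lambda\le C\Lambda_0$.*

*Then $[u]_\lambda\lesssim z_\lambda$. In regime* (L), *assumption 3 follows from assumption 1, and for $|K|\le\lambda^{-\alpha}$ we also have*
$$\Big|\operatorname{Im}\int_K\langle P_{\lambda,e}Vu,P_{\lambda,e}u\rangle\,dt\Big|\lesssim\lambda^{-\delta}z_\lambda^2. \tag{3.4}$$

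*Proof.* In regime (L), assumption 3 involves only boundedly many frequencies, so it follows from assumption 1 and Bernstein's inequality.

Add to $z$ a small multiple of the a priori bound. We may then assume that $\mathcal N=1+\sup_\lambda[u]_\lambda/z_\lambda$ is finite. The multiple is sent to zero at the end.

Let $\lambda_0=C_0\Lambda_0$, with $C_0$ to be chosen. Fix $\lambda,e,K$, and write $P=P_{\lambda,e}$, $v=1_KPu$ and $L=i\partial_t+\Delta$.

- If $\lambda>\lambda_0$, write $PVu=\mathcal A+\mathcal R$ with $\mathcal A=2iP(A_{\ll\lambda}\cdot\nabla u)$.
- If $\lambda\le\lambda_0$, choose $U=P_{\lesssim\lambda_0}u$ so that $u-U$ has frequencies $\gg\lambda_0$. Put $\mathcal A=0$ and $\mathcal R=PV(u-U)$, and include $VU$ in $F$.

**Step 1: interactions.** Put $\beta=(\lambda\vee\lambda_0)^{-\eta/4}$. We claim that, uniformly in $C_0$,
$$\|\mathcal A\|_{L^2(K;L^2)}\lesssim\beta\mathcal NM_\lambda\lambda^{1/2}z_\lambda,\qquad\Big|\int_K\langle\mathcal R,\psi\rangle\Big|\lesssim\beta\mathcal Nz_\lambda\|\psi\|_{Z_\lambda}. \tag{3.5}$$

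Let $a,b$ have frequencies $\kappa\lesssim\nu$ and unit $Z$ norms, with $\nu\gtrsim\Lambda_0$. On an interval of length $\lesssim\nu^{-\alpha}$ we have
$$\|A_{\ll\nu}b\|_{2,2}\lesssim\nu^{-\eta/2}M_\nu\nu^{-1/2}, \tag{3.6}$$
$$\Big|\int\langle A_{\sim\nu}\cdot\nabla a,b\rangle\Big|\lesssim\nu^{-\eta/2}(\kappa/\nu)^{3/2}\lesssim\nu^{-\eta/2}p_\kappa/p_\nu, \tag{3.7}$$
$$\big\|(|A|^2-|A_{\ll\nu}|^2)b\big\|_{2,1}\lesssim\nu^{-\eta/2}\Lambda^{1/6}/p_\nu. \tag{3.8}$$
The first two follow from (2.4), Lemma 4 and (2.1). For the third, the left side is at most a constant times
$$\sum_{\mu\gtrsim\nu}\ \sum_{\mu'\le\mu}\|A_\mu\|_{\infty,2}\|A_{\mu'}b\|_{2,2}\lesssim\nu^{-1/2}\sum_{\mu\gtrsim\nu}\mu^{-1-\eta}M_\mu^2(\mu/\nu)^{\alpha/2}.$$
Here we applied (2.4) on subintervals of length $\mu^{-\alpha}$. The sum is geometric because $\frac13+\frac58<1$, and (2.2) gives (3.8).

The bound for $\mathcal A$ follows from (3.6). Next consider the contribution of $u_{\lesssim\lambda}$ to $\mathcal R$, for $\lambda>\lambda_0$. By (2.2), (2.3), (3.3) and assumption 3 with $C=1$,
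$$\|u_{\lesssim\lambda}\|_{2,\infty}\lesssim\mathcal N\lambda^\varepsilon\Lambda^{-1/6}p_\lambda z_\lambda. \tag{3.9}$$
Apply (3.7) and (3.8) with $b=P\psi$, and use (3.9) and the first inequality in (3.3). The remaining term, containing $|A_{\ll\lambda}|^2$, involves only $u_{\sim\lambda}$. It is bounded by applying (3.6) twice.

Finally consider $u_\nu$ with $\nu\gg\lambda\vee\lambda_0$. Use the symmetry of $V$ and take $a=P\psi$. The terms containing only $A_{\ll\nu}$ vanish, and
$$\|P\psi\|_{2,\infty}\lesssim\lambda^\varepsilon\Lambda^{-1/6}p_{\lambda\vee\Lambda_0}\|\psi\|_{Z_\lambda}.$$
Split $K$ into $O((\nu/\lambda)^\alpha)$ intervals. Then (3.7) and (3.8) bound the contribution by
$$\lambda^\varepsilon\nu^{-\eta/2}(\nu/\lambda)^\alpha\,\frac{p_{\lambda\vee\Lambda_0}}{p_\nu}\,\mathcal Nz_\nu\|\psi\|_{Z_\lambda}.$$
The second inequality in (3.3) and summation in $\nu$ prove (3.5).

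**Step 2: a multiplier.** Let $\lambda>1$. Choose a real Schwartz function $\chi$ with $\chi(0)=1$ and $\hat\chi$ supported in $[-\frac1{100},\frac1{100}]$. For $y\in\mathbb R$ put
$$\zeta(x)=\int_{-\infty}^{\lambda(x_e-y)}\chi^2 .$$
We claim that $\|\zeta v\|_{Z_{\lambda,e}}\lesssim\lambda^\varepsilon\|v\|_{Z_{\lambda,e}}$.

Only the modulation part needs proof. Normalize $\|v\|_{Z_{\lambda,e}}=1$. The case $h=1$ is immediate. Multiplication by $\zeta$ shifts modulations by $O(\lambda^2)$, which settles $h\gg\lambda^2$.

For the other $h$, the contribution of $Q_{\ge h}v$ is acceptable because $\zeta$ is bounded. Let $v'=v-Q_{\ge h}v$. By (3.1), and since $h^{1/2}\omega_\lambda(h)$ is nondecreasing,
$$\|Lv'\|_{2,2}\lesssim\lambda^\varepsilon h^{1/2}\omega_\lambda(h),\qquad\|v'\|_{L^\infty_eL^2}\lesssim\lambda^{\varepsilon-1/2}\omega_\lambda(h).$$
Thus $L(\zeta v')=\zeta Lv'+f$, where $\|f\|_{L^1_eL^2}\lesssim\lambda^{1/2+\varepsilon}\omega_\lambda(h)$. The dual of (3.1) gives $\|Q_{h'}f\|_{2,2}\lesssim\lambda^\varepsilon h'^{1/2}\omega_\lambda(h)$. Divide by the symbol of $L$ and sum over $h'\ge h$. This proves the claim.

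**Step 3: the lateral norm.** For $\lambda=1$ use Bernstein's inequality. For $\lambda>1$ we have, on $K$,
$$\frac12\frac d{dt}\int\zeta|v|^2=\int\partial_e\zeta\,\operatorname{Im}(\bar v\,\partial_ev)+\operatorname{Im}\langle\mathcal A+\mathcal R+PF+PG,\zeta v\rangle .$$
Put $\tilde v=\chi(\lambda(x_e-y))v$, whose Fourier support lies in $\xi_e\sim\lambda$. By Plancherel's theorem and Bernstein's inequality in $x_e$, the first term on the right is
$$\lambda\operatorname{Im}\int\bar{\tilde v}\,\partial_e\tilde v\gtrsim\lambda^2\|\tilde v\|_2^2\gtrsim\lambda\|v|_{x_e=y}\|_{L^2}^2 .$$

Since $\operatorname{div}A=0$,
$$\operatorname{Im}\langle\mathcal A,\zeta v\rangle=-\int(A_{\ll\lambda}\cdot\nabla\zeta)|v|^2+2\operatorname{Re}\langle[P,A_{\ll\lambda}]\cdot\nabla u,\zeta v\rangle .$$
The time integral of the first term is at most a constant times
$$\|A_{\ll\lambda}\|_{\infty,\infty}\|v\|^2_{L^\infty_eL^2}\lesssim\lambda^{-\eta}M_\lambda\lambda^{-1/2}\mathcal N^2z_\lambda^2.$$
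By the fundamental theorem of calculus, the commutator is a superposition, of total mass $O(\lambda^{-1})$, of products of translates of $\nabla A_{\ll\lambda}$ and $\nabla u_{\sim\lambda}$. Lemma 4 and Step 2 bound its contribution by
$$\lambda^{\varepsilon-\eta}M_\lambda\gamma_\lambda\lambda^{-1/2}\mathcal N^2z_\lambda^2.$$
Combining these bounds with (2.1), (3.5) and the assumptions, we obtain
$$\lambda\|v\|_{L^\infty_eL^2}^2\lesssim\big(C(C_0)+\mathcal N+\lambda^\varepsilon\beta\mathcal N^2\big)z_\lambda^2 .$$

**Step 4: modulations.** We have $\|v\|_{2,2}\lesssim\Lambda^{-1/2}E_\lambda$, which handles $h=1$. For $h>1$ put $X=h^{1/2}\|Q_hv\|_{2,2}$, and test the equation for $v$ against $\psi=hL^{-1}Q_h^2v$. This function satisfies
$$\|\psi\|_{\infty,2}\lesssim E_\lambda,\qquad\|\psi\|_{2,2}\lesssim\|Q_hv\|_{2,2},\qquad\|\psi\|_{Z_{\lambda,e}}\lesssim X.$$
Including the two boundary terms produced by $1_K$, we get
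$$X^2\lesssim E_\lambda^2+E_\lambda\|F_\lambda\|_{1,2}+(1+\beta\mathcal N)z_\lambda X+\|\mathcal A\|_{2,2}\min\{h^{-1/2}X,\ \Lambda^{-1/2}E_\lambda\}. \tag{3.10}$$
By (3.5), assumption 1 and the last inequality of (2.1),
$$X\lesssim\big(C(C_0)+\beta\mathcal N\big)\,\omega_\lambda(h)z_\lambda .$$
Since $\omega_\lambda$ is nonincreasing, the same bound holds with $Q_{\ge h}$ in place of $Q_h$.

Altogether, $\mathcal N\lesssim C(C_0)+\mathcal N^{1/2}+\lambda_0^{-\eta/16}\mathcal N$. For large $C_0$ this gives $\mathcal N\lesssim1$. The estimates for $\mathcal A$ and $\mathcal R$ in Step 3, with $\zeta=1$, then give (3.4). ∎

## 4. Proof of Theorem 1(a) and (b)

We use regime (L) with $m=1-\sigma+\eta$. Choose $\eta$ so small that
$$m<\tfrac16,\qquad s>\tfrac58+\tfrac m4. \tag{4.1}$$
Then (3.2) reads $\|A_\mu\|_{W(K)}\lesssim\mu^{-\sigma}$. In this section $|I|\le1$, solutions are bounded by $R$ in $L^\infty(I;X^{s,\sigma})$, and constants may depend on $R$.

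### 4.1. Every weak solution has the auxiliary regularity

**Proposition 6.** *Every weak solution satisfies (3.2) with $\alpha=0$, and $[u]_\lambda\lesssim\lambda^{-s}$.*

*Proof.* Suppose first that (3.2) holds for some $\alpha\le\frac54$. We have $(V+\phi)u\in L^\infty H^{s-2}$. Bernstein's inequality and the computation (3.10), with the whole source placed in $F$, give the crude bound
$$[u]_\lambda\lesssim\lambda^{1-s-\alpha/2}.$$
This sequence is admissible because $\alpha\le2s$. So is $\lambda^{-s}$. Proposition 5 with $F=\phi u$, together with (1.1), yields $[u]_\lambda\lesssim\lambda^{-s}$ for this $\alpha$.

The product law gives $\|J_\mu\|_{\infty,2}\lesssim\mu^{5/2-2s}\le\mu^{5/4}$. By (2.6), condition (3.2) holds with $\alpha=\frac54$.

We now pass from $\alpha$ to a smaller $\alpha'\in[0,1]$, provided that
$$\alpha'\ge\alpha-\tfrac14,\qquad\text{and either }\ \alpha'\ge2-2s\ \text{ or }\ \alpha\le2-2s .$$
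Finitely many such steps lead from $\frac54$ to $0$. By (2.6), it suffices to prove $\{J\}_\mu\lesssim\mu^{1-\sigma}$ on intervals $K$ with $|K|\le\mu^{-\alpha'}$.

*The quadratic part of $J$.* Let $\nu\gtrsim\mu$ be the larger input frequency. Split $K$ into $O(1+\mu^{-\alpha'}\nu^\alpha)$ intervals of length at most $\nu^{-\alpha}$. By (2.5) and (4.1), each contributes at most a constant times
$$\nu^{-\delta}\min\{\nu^{-1/2},\ \mu\nu^{-3/4-\alpha/2}\}.$$
The minimum is at most $\mu^{\alpha'}\nu^{-1/2-\alpha'(1/4+\alpha/2)}$. Moreover,
$$\alpha'\big(\tfrac14+\tfrac\alpha2\big)\ge\big(\alpha-\tfrac14\big)\big(\tfrac14+\tfrac\alpha2\big)\ge\alpha-\tfrac12 .$$
So the total for this $\nu$ is $O(\nu^{-\delta})$, which is summable.

*The cubic part of $J$.* Sobolev embedding gives $\mu^{\sigma-1}\|P_\mu(A|u|^2)\|_{\infty,2}\lesssim\mu^{2-2s}$. This suffices if $\alpha'\ge2-2s$.

If $\alpha\le2-2s$, then (2.3) gives $\|u_\lambda\|_{L^2(I;L^6)}\lesssim\lambda^{\varepsilon+\alpha/2-s}\gamma_\lambda\lesssim\lambda^{-\delta}$. Hence
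$$\|A|u|^2\|_{L^1H^{\sigma-1}}\lesssim\|A\|_{L^\infty H^\sigma}\|u\|_{2,6}^2\lesssim1.\qquad∎$$

From now on $\alpha=0$. We record three consequences. In each, the power of $|I|$ comes from interpolating with a trivial bound of the form $|I|^{1/2}\lambda^C$.

First, (2.3), Bernstein's inequality and (4.1) give
$$\|A\|_{2,9}+\|u\|_{2,q}\lesssim|I|^\delta\qquad(2\le q\le18). \tag{4.2}$$

Second, $A\in L^\infty W^{\delta,9/2}$ and $u\in L^2W^{\delta,36/5}$. The fractional Leibniz rule gives $A|u|^2\in L^1H^\delta$. Combining this with the bound above for the quadratic part and with (2.7), we get
$$\|(\tilde A,\partial_t\tilde A)\|_{L^\infty(H^{1+\delta}\times H^\delta)}\lesssim|I|^\delta. \tag{4.3}$$

Third, for $s\le r\le1$ and $t,t'\in I$,
$$\big|\|P_{\lambda,e}u(t)\|_2^2-\|P_{\lambda,e}u(t')\|_2^2\big|\lesssim|I|^\delta\lambda^{-2r-\delta}\|u\|^2_{L^\infty H^r}. \tag{4.4}$$
The contribution of $V$ is bounded by (3.4) with $z_\lambda=\lambda^{-r}\|u\|_{L^\infty H^r}$. For $\lambda\gg1$, the function $\phi_{\ll\lambda}$ contributes only through a commutator, of norm $\lesssim\lambda^{-1}\|\nabla\phi\|_\infty$. Also $\|\phi_{\gtrsim\lambda}u\|_2\lesssim\lambda^{-2}\|u\|_{12}^2\|u\|_3$. Since $\|\nabla\phi\|_\infty\lesssim\|u\|_2^2+\|u\|_{12}^2$, both terms are controlled by (4.2).

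### 4.2. Differences

Let $(u,A)$ and $(u',A')$ be weak solutions. Put $v=u-u'$, $B=A-A'$, and
$$D=\|(v,B,B_t)\|_{L^\infty X^{0,1/2}},\qquad\mathcal D=D+\sup_\lambda[v]_\lambda+\sup_\mu\mu^{1/2}\|B_\mu\|_{W(I)} .$$
Proposition 6 shows that $\mathcal D<\infty$. Let $D_0$ be the distance in $X^{0,1/2}$ at some time in $I$. We have $i\partial_tv=Hv+F+G$ with
$$G=2iB\cdot\nabla u',\qquad F=\phi v+(\phi-\phi')u'+B\cdot(A+A')u' .$$

Multiplied by $\mu^{-1/2}$, the geometric mean of the two bounds in (2.5) is at most a constant times
$$|I|^{1/4}(\kappa/\nu)\,\nu^{5/8+m/4+\varepsilon}.$$
Multiplying further by either $\kappa^{-s}$ or $\nu^{-s}$ gives $O(|I|^{1/4}\nu^{-\delta})$, by (4.1). Consequently
$$[G]_\lambda^*\lesssim|I|^{1/4}\lambda^{-\delta}\mathcal D,\qquad\mu^{-1/2}\big\{\operatorname{Im}(\bar u\nabla u-\bar u'\nabla u')\big\}_\mu\lesssim|I|^{1/4}\mu^{-\delta}\mathcal D .$$

For the remaining terms we use (1.1), (4.2) and Hölder's inequality:
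$$\|(\phi-\phi')u'\|_2\lesssim\|v\|_2\|u+u'\|_3\|u'\|_3,$$
$$\|B\cdot(A+A')u'\|_{1,2}\le\|B\|_{\infty,3}\|A+A'\|_{2,9}\|u'\|_{2,18},$$
$$\|A|u|^2-A'|u'|^2\|_{1,3/2}\le\|B\|_{\infty,3}\|u\|_{2,6}^2+\|A'\|_{2,9}\|u+u'\|_{2,18}\|v\|_{\infty,2}.$$
Thus $F$ is $O(|I|^\delta\mathcal D)$ in $L^1L^2$, and the cubic part of $J-J'$ is $O(|I|^\delta\mathcal D)$ in $L^1H^{-1/2}$.

Proposition 5 with the constant weight $z=D+|I|^\delta\mathcal D$, together with (2.6), gives
$$\mathcal D\lesssim D+|I|^\delta\mathcal D.$$

Next sum the identities for $\|P_{\lambda,e}v(t)\|_2^2$. By (3.4) and the trivial bound, $V$ contributes at most a constant times
$$\sum_\lambda\min(\lambda^{-\delta},|I|\lambda^C)\,\mathcal D^2\lesssim|I|^\delta\mathcal D^2.$$
The contributions of $F$ and $G$ are bounded by $\|F\|_{1,2}D$ and $\sum_\lambda[G]^*_\lambda[v]_\lambda$. For $B$, use (2.7) on the quadratic part and the energy inequality on the cubic part. The result is $D\lesssim D_0+|I|^\delta\mathcal D$.

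Hence $\mathcal D\lesssim D_0$ when $|I|$ is small in terms of $R$. Iteration proves (b).

### 4.3. Existence and continuity

Approximate the data by their frequency truncations, which generate regular solutions. By (4.3), (4.4) with $r=s$, and a continuity argument, these solutions are bounded in $X^{s,\sigma}$ on an interval $[-T,T]$ depending only on $R$.

By (b) they converge in $C_tX^{0,1/2}$. By (4.3) and (4.4), their high frequency tails in $X^{s,\sigma}$ are uniformly small. They therefore converge in $C_tX^{s,\sigma}$, and the limit solves (MS).

The same argument applies to any convergent sequence of data. This proves (a).

## 5. Proof of Theorem 1(c)

It suffices to bound regular solutions in $X^{s,\sigma}$ on $[0,T]$, in terms of $T$ and the norm $R$ of the data. Negative times follow by time reversal. We may assume $\frac23<s<1$. The case $s=1$ then follows by iterating (4.4) with $r=1$.

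Fix $\delta_0\in(0,\frac1{27})$ with $(1+3\delta_0)(1-s)<\frac13$. Choose $\eta>0$ such that
$$8\eta<\delta_0,\qquad 2(1-\sigma)\le\tfrac13-3\eta,\qquad(1+3\delta_0)(1-s)<\tfrac13-3\eta .$$
We use regime (G). Let $N$ be dyadic with $N^{1-s}\sim\Lambda^{1/3-3\eta}$. For large $\Lambda$ we then have $N\ge\Lambda^{1+3\delta_0}$. Constants may depend on $R$.

### 5.1. The modified energy

Let $A^\sharp$ be the free wave with data $P_{>\Lambda^2}(A,A_t)(0)$, and let $A^\flat=A-A^\sharp$. For $\lambda\ge N$ put
$$g^\lambda=\lambda^2(\lambda^2+H)^{-1}u,\qquad w^\lambda=u-g^\lambda=\lambda^{-2}Hg^\lambda,$$
$$k_\lambda=\lambda^2\langle w^\lambda,u\rangle=\lambda^2\|w^\lambda\|_2^2+\|\nabla_Ag^\lambda\|_2^2=\min_f\big(\lambda^2\|u-f\|_2^2+\|\nabla_Af\|_2^2\big).$$
Let $\pi_\lambda=c(N/\lambda)^{2-2s}$, normalized so that $\sum_{\lambda\ge N}\pi_\lambda=1$. Define
$$\mathcal E=\sum_{\lambda\ge N}\pi_\lambda k_\lambda+\tfrac12\big(\|A_t^\flat\|_2^2+\|\nabla A^\flat\|_2^2+\|\nabla\phi\|_2^2\big).$$
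Taking $f=P_{\le\lambda}u(0)$ in the minimum shows that $\mathcal E(0)\le C_1N^{2-2s}$, with $C_1=C_1(R)$.

Let $\mathcal G=\partial_tH+i[\phi,H]=2i(A_t+\nabla\phi)\cdot\nabla_A-i|u|^2$. Differentiating the resolvent gives
$$i\partial_tw^\lambda=(H+\phi)w^\lambda+i(\lambda^2+H)^{-1}\mathcal Gg^\lambda. \tag{5.1}$$
Therefore
$$k_\lambda'=\langle\mathcal Gg^\lambda,g^\lambda\rangle=-\int(A_t+\nabla\phi)\cdot J(g^\lambda,g^\lambda).$$
By the wave equation and $\partial_t|u|^2+\operatorname{div}J=0$, the field part of $\mathcal E$ has derivative $\int(A_t^\flat+\nabla\phi)\cdot J$. Hence
$$\mathcal E'=\sum_{\lambda\ge N}\pi_\lambda\int(A_t+\nabla\phi)\cdot J(w^\lambda,2u-w^\lambda)-\int A_t^\sharp\cdot J(u,u). \tag{5.2}$$
These computations are justified because $H(t):H^2\to L^2$ is $C^1$ in time for a regular solution, and the $g^\lambda$ are bounded in $H^2$ on compact time intervals.

**Proposition 7.** *Let $\Lambda$ be large in terms of $R$, and let $T\le\Lambda^\eta$. Suppose that $\mathcal E\le2C_1N^{2-2s}$ on $[0,T]$. Then every interval $I\subset[0,T]$ with $|I|\le1/\Lambda$ satisfies*
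$$\Big|\int_I\mathcal E'\,dt\Big|\lesssim\Lambda^{-1/3-\delta_0+\varepsilon}.$$

We prove this in Sections 5.2–5.5. When $\lambda$ is fixed we write $g=g^\lambda$, $w=w^\lambda$ and $Y=\nabla_Ag$.

### 5.2. Fixed time bounds

The hypotheses, conservation of charge and the diamagnetic bound give
$$\|u\|_2+\|g\|_2\lesssim1,\qquad\lambda\|w\|_2+\|Y\|_2+\|g\|_6\lesssim\lambda^{1-s},$$
$$\|A^\flat\|_{H^1}+\|A^\flat_t\|_2+\|\nabla\phi\|_2\lesssim\Lambda^{1/3-2\eta},\qquad\|(A^\sharp,A_t^\sharp)\|_{H^\sigma\times H^{\sigma-1}}\lesssim1 .$$
The restriction $T\le\Lambda^\eta$ was used to bound $\|A^\flat\|_2$. In particular,
$$\mu\|A_\mu\|_2+\|\partial_tA_\mu\|_2\lesssim(\mu\vee\Lambda^2)^{1/6-\eta}\le\mu_*^{-\eta}M_\mu. \tag{5.3}$$

It follows that $\|A_{\le\kappa}\|_6\lesssim M_\kappa$ and $\|A_{>\kappa}\|_3\lesssim\kappa^{-1/2}M_\kappa$. So for $\psi$ with frequencies $\lesssim\kappa$,
$$\|A\psi\|_2+\||A|^2\psi\|_{6/5}\lesssim(\kappa\vee\Lambda_0)\|\psi\|_2. \tag{5.4}$$
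For $\kappa\lesssim\Lambda_0$, write $A\cdot\nabla U=\operatorname{div}(AU)$ and split $A$ at frequency $\kappa$. The same bounds give
$$\|P_\kappa VU\|_2\lesssim\Lambda^{1/3}\kappa^{3/2}\|U_{\sim\kappa}\|_2+\Lambda_0\|U\|_6. \tag{5.5}$$

We have the identities
$$Hg=-\operatorname{div}Y+iA\cdot Y,\qquad\Delta g=\operatorname{div}Y+iA\cdot Y-|A|^2g .$$
By (5.4) and duality, both $P_{\le\kappa}Hg$ and $P_{\le\kappa}\Delta g$ have $L^2$ norm $\lesssim(\kappa\vee\Lambda_0)\|Y\|_2$. Writing $u=g^{\kappa\vee N}+w^{\kappa\vee N}$, we deduce
$$\|u_\kappa\|_2\lesssim c_\kappa:=\Lambda^{1/3}\kappa^{-1}+\kappa^{-s}\quad(\kappa\ge\Lambda_0),\qquad\|u_\kappa\|_2\lesssim\min(1,\Lambda\kappa^{-2})\quad(\kappa\lesssim\Lambda_0). \tag{5.6}$$
For $\kappa\ge N$ we also get $\|u_\kappa\|_2^2\lesssim\kappa^{-2}k_\kappa$. Summing, we find
$$\|(u,A,A_t)\|_{X^{s,\sigma}}\lesssim N. \tag{5.7}$$

For $w=\lambda^{-2}Hg=u-g$, the same estimates give
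$$\|P_{\le\kappa}w\|_2\lesssim(\kappa\vee\Lambda_0)\lambda^{-1-s},\qquad\|w_\kappa\|_2\lesssim(\kappa\vee\lambda)^{-s}\theta_{\kappa\vee\Lambda_0}^{-2}. \tag{5.8}$$

Finally, $\|Af\|_2\lesssim\Lambda^{1/3-2\eta}\|f\|_3+\|f\|_{18/5}$. Apply this to $g$, and use $\|g\|_3\lesssim\lambda^{(1-s)/2}$, the decomposition $u=g^N+w^N$, and interpolation. For $0\le r\le\frac23$ we obtain
$$\|\nabla g\|_2\lesssim\Lambda^{1/6}\lambda^{1-s},\quad\|w\|_{H^r}\lesssim\lambda^{r-s},\quad\|u\|_{H^r}\lesssim\Lambda^{r/2},\quad\|Au\|_2+\|Aw\|_2\lesssim\Lambda^{7/12}. \tag{5.9}$$

By (1.1), multiplication by $\phi$ has norm $O(\Lambda^{1/2})$ on $L^2$ and on $\dot H^1$. Use $u=g^{\kappa\vee N}+w^{\kappa\vee N}$, and $w=w^\kappa+g^\kappa-g$ when $\kappa>\lambda$. This gives, on $I$,
$$\|P_\kappa(\phi u)\|_{1,2}\lesssim c_\kappa,\qquad\|P_\kappa(\phi w)\|_{1,2}\lesssim(\kappa\vee\lambda)^{-s}. \tag{5.10}$$

### 5.3. Space-time bounds for $u$ and $A$

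Assume for the moment that
$$\mu\|A_\mu\|_{W(I)}+\|\partial_tA_\mu\|_{W(I)}\le C_2(\mu\vee\Lambda^2)^{1/6-\eta}. \tag{5.11}$$
This implies (3.2).

**The bound for $u$.** We apply Proposition 5 with the admissible weight $z_\kappa=\theta_\kappa c_\kappa$. For $\kappa\lesssim\Lambda$ we have $z_\kappa\sim\Lambda^{5/6}\kappa^{-3/2}$. Assumptions 1 and 2 follow from (5.6) and (5.10).

For assumption 3, note that $\|U\|_6\lesssim\|g^N\|_6+\Lambda_0\|w^N\|_2\lesssim\Lambda^{1/3}$. Hence
$$\|U\|_{2,\infty}\lesssim\Lambda^{1/6}\sim\Lambda^{1/3}z_{\Lambda_0}.$$
By (5.5) and (5.6), for $\kappa\lesssim\Lambda_0$,
$$E_\kappa\|P_\kappa VU\|_{1,2}\lesssim\Lambda\kappa^{-2}\cdot\Lambda^{1/3}\kappa^{-1/2}\lesssim z_\kappa^2 .$$
The a priori condition holds because $u\in C_tH^2\cap C^1_tL^2$, which gives $\sup_\kappa\kappa[u]_\kappa<\infty$ as in Section 4.1. The same applies to $w$ below. We conclude that
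$$[u]_\kappa\lesssim z_\kappa,\qquad\text{where}\quad\kappa z_\kappa^2\lesssim\Lambda^{5/3}\kappa^{-2}+\kappa^{-1/3}. \tag{5.12}$$

**A bound for currents.** Write $a^{\rm lo}=P_{\le\Lambda_0}a$, and put
$$J^{\rm hi}(a,b)=J(a,b)-J(a^{\rm lo},b^{\rm lo}),\qquad M_\mu'=(\mu\vee\Lambda^2)^{1/6}\le M_\mu .$$
Suppose that $a$ and $b$ satisfy the assumptions of Proposition 5 with weights $y$ and $y'$. We claim that
$$M_\mu'\{J^{\rm hi}(a,b)\}_\mu\lesssim\sum_{\nu>\Lambda_0}(\mu\nu)^\varepsilon\,\nu y_\nu y'_\nu\,\min(1,\nu^{4/3}/\mu)^{2/3}. \tag{5.13}$$

By symmetry it suffices to test $J(a_\nu,b_{\le\nu})$ against $B$ of frequency $\mu$ with $\|B\|_W\le1$. The quadratic part vanishes unless $\mu\lesssim\nu$. By (2.5), (3.3) and (2.1), it is
$$\lesssim\nu^{1/2+\varepsilon}\gamma_\nu y_\nu y_\nu'\lesssim\nu^{1+\varepsilon}y_\nu y_\nu'/M_\nu.$$

For the cubic part, (3.9) gives $\|b_{\le\nu}\|_{2,\infty}\lesssim\nu^\varepsilon\Lambda^{-1/6}p_\nu y'_\nu$. By (2.4),
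$$\|B\cdot A\,a_\nu\|_{2,1}\le\|B\|_{\infty,2}\|A_{\le\mu}a_\nu\|_{2,2}+\|A_{>\mu}\|_{\infty,2}\|Ba_\nu\|_{2,2}\lesssim(\mu\nu)^\varepsilon M_\mu'\nu^{-1/2}y_\nu .$$
If $\mu\gg\nu^{4/3}$, only $A_{\sim\mu}$ contributes. We then put both waves in $L^\infty L^2$ and use $\|a_\nu\|_{2,\infty}\lesssim\nu^{5/6+\varepsilon}y_\nu$. This gains the factor $\nu^{4/3}/\mu$. Now (5.13) follows from
$$M_\mu'^2\min(1,\nu^{4/3}/\mu)^{1/3}\lesssim\Lambda^{2/3}+\nu^{4/9}\lesssim\Lambda^{1/6}\nu_*^{1/2}.$$

**Proof of (5.11).** Under (5.11), the bounds (5.12) and (5.13) give $\{J^{\rm hi}(u,u)\}_\mu\lesssim\Lambda^\varepsilon$. As in (5.9), $\|\nabla_Au^{\rm lo}\|_2\lesssim\Lambda^{7/12}$, so
$$\|J(u^{\rm lo},u^{\rm lo})\|_{1,2}\lesssim\|u^{\rm lo}\|_{2,\infty}\|\nabla_Au^{\rm lo}\|_{2,2}\lesssim\Lambda^{1/6-1/2+7/12}=\Lambda^{1/4}.$$
Thus $\{J\}_\mu\le C(C_2)\Lambda^{1/4}$, which is much smaller than $\Lambda^{1/3-2\eta}$.

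Fix $C_2$ large compared with the constants in (2.6) and (5.3). For large $\Lambda$, the bound (5.11) with constant $2C_2$ then implies (5.11) with constant $C_2$.

The bound holds on all sufficiently short subintervals of $[0,T]$, because $J\in L^\infty L^2$. If it holds on intervals of a given length, the triangle inequality gives it with constant $2C_2$ on intervals of twice that length. Repeated doubling proves (5.11) for all $|I|\le1/\Lambda$.

### 5.4. Space-time bounds for $w$

We first estimate the source in (5.1). Put
$$S=\|\nabla g\|_2+\|Y\|_2+\lambda^{-2/3}\big(\|\nabla g\|_{\dot H^{2/3}}+\|Y\|_{\dot H^{2/3}}\big)<\infty .$$
Apply the product law with $A^\flat\in\dot H^1$ and $A^\sharp\in\dot H^{5/6}$. It gives
$$\|Ag\|_{\dot H^{2/3}}+\|A\cdot Y\|_{\dot H^{-1/3}}\lesssim(\Lambda^{1/3}\lambda^{1/6}+\lambda^{1/3})S\lesssim\Lambda^{-1/6}\lambda^{2/3}S .$$
At frequencies above $\lambda$, use the identity $\Delta g=-\lambda^2w+iA\cdot Y+i\operatorname{div}(Ag)$. At lower frequencies use (5.9). Since $Y=\nabla g-iAg$, we get $S\lesssim\Lambda^{1/6}\lambda^{1-s}+\Lambda^{-1/6}S$. Hence $S\lesssim\Lambda^{1/6}\lambda^{1-s}$.

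The product law now gives
$$\|\mathcal Gg\|_{\dot H^{-1}}\lesssim\Lambda^{1/3}\|Y\|_{\dot H^{1/2}}+\|Y\|_{\dot H^{2/3}}+\|u\|_3^2\|g\|_6\lesssim\Lambda^{1/3}\lambda^{5/3-s}.$$
The diamagnetic bound implies $\|\nabla f\|_2\lesssim\|\nabla_Af\|_2+\lambda\|f\|_2$. Therefore $P_\kappa(\lambda^2+H)^{-1}$ has norm $\lesssim(\kappa\vee\lambda)^{-1}$ from $\dot H^{-1}$ to $L^2$.

Put $\ell=(\lambda/\Lambda)^{1/3}$. Together with (5.10), we have shown that $i\partial_tw=Hw+F$ with
$$\|F_\kappa\|_{1,2}\lesssim\ell^2(\kappa\vee\lambda)^{-s}.$$

Apply Proposition 5 with the admissible weight
$$y_\kappa=\ell\,(\kappa\vee\lambda)^{-s}/\theta_{\kappa\vee\Lambda_0}.$$
Assumptions 1 and 2 follow from (5.8) and the bound for $F$. For $U=P_{\le C\Lambda_0}w$, (5.8) gives $\|U\|_2\lesssim\Lambda^{-1/3}\lambda^{-s}$. Bernstein's inequality and (5.5) then give
$$\|U\|_{2,\infty}\lesssim\Lambda^{1/6}\lambda^{-s},\qquad\|P_\kappa VU\|_{1,2}\lesssim\lambda^{-s}\quad(\kappa\lesssim\Lambda_0).$$
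This verifies assumption 3. Hence $[w]_\kappa\lesssim y_\kappa$.

### 5.5. The energy increment

We integrate (5.2) over $I$.

**The term $A_t\cdot J^{\rm hi}(w,2u-w)$.** The field $A_t$ is divergence free. By (5.11) and (5.13), the contribution for fixed $\lambda$ is at most a constant times
$$\sum_{\nu>\Lambda_0}\nu^{1+\varepsilon}y_\nu(z_\nu+y_\nu)\lesssim\Lambda^{3\eta}\ell^2\lambda^{1-2s+\varepsilon}.$$
Here we used $\Lambda^{1/3}\lesssim\Lambda^{3\eta}\lambda^{1-s}$. Summing against $\pi_\lambda$ gives
$$N^{2-2s}\Lambda^{3\eta-2/3}\sum_{\lambda\ge N}\lambda^{-1/3+\varepsilon}\lesssim N^{-1/3+\varepsilon}.$$

**The term $A_t^\sharp\cdot J^{\rm hi}(u,u)$.** Here $\mu\gtrsim\Lambda^2$. By (5.12) and (5.13), the contribution is at most a constant times
$$\sum_{\nu>\Lambda_0}(\Lambda\nu)^\varepsilon\big(\Lambda^{5/3}\nu^{-2}+\nu^{-1/3}\big)\min\big(1,\nu^{8/9}\Lambda^{-4/3}\big)\lesssim\Lambda^{-11/27+\varepsilon}.$$

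**Two low frequency inputs.** Let $a,b\in\{u,w\}$, so that $\|a^{\rm lo}\|_{2,\infty},\|b^{\rm lo}\|_{2,\infty}\lesssim\Lambda^{1/6}$. By (5.4) and (5.8),
$$\Big|\iint A_t^\flat\cdot J(w^{\rm lo},b^{\rm lo})\Big|\lesssim\Lambda^{1/3}\Lambda_0\|w^{\rm lo}\|_{2,2}\|b^{\rm lo}\|_{2,\infty}\lesssim\Lambda^{4/3}\lambda^{-1-s}\le N^{-1/3}.$$
Against $P_\mu A_t^\sharp$, only the cubic part of $J(a^{\rm lo},b^{\rm lo})$ containing $A_{\sim\mu}$ survives. Its total contribution is
$$\lesssim\sum_{\mu\gtrsim\Lambda^2}\mu^{1/6}\mu^{-5/6}\Lambda^{1/3}\lesssim\Lambda^{-1}.$$

**The Coulomb term.** For $\nu\ge\Lambda_0$ we have $\gamma_\nu z_\nu\lesssim\Lambda^{-1/6}\nu_*^{1/3}c_\nu$. Also $\|u^{\rm lo}\|_6\lesssim\Lambda^{1/3}$. So (2.3) gives $\|u\|_{2,q}\lesssim\Lambda^{-1/6+\varepsilon}$ for $q>6$ close to $6$. Therefore
$$\|\nabla\phi\|_{1,\infty}+\|\nabla^2\phi\|_{1,3}\lesssim\|u\|_{2,2}^2+\|u\|_{2,q}^2\lesssim\Lambda^{-1/3+\varepsilon}.$$
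With $b=2u-w$, the bounds (5.9) now give
$$\Big|\iint\nabla\phi\cdot J(w,b)\Big|\lesssim\Lambda^{-1/3+\varepsilon}\sup_t\big(\|w\|_{H^{1/3}}\|b\|_{H^{2/3}}+\|w\|_2\|Ab\|_2\big)\lesssim N^{-1/3+\varepsilon}.$$

Since $N\ge\Lambda^{1+3\delta_0}$ and $\frac{11}{27}>\frac13+\delta_0$, Proposition 7 follows. ∎

### 5.6. Conclusion

Given $T\ge1$, choose $\Lambda\sim C(R)T^{1/\eta}$. As long as $\mathcal E\le2C_1N^{2-2s}$, Proposition 7 applies on each of the $O(\Lambda^{1+\eta})$ intervals of length at most $1/\Lambda$ needed to cover $[0,T]$. The total increase of $\mathcal E$ is at most
$$C\Lambda^{2/3+\eta-\delta_0+\varepsilon}\ll\Lambda^{2/3-6\eta}\sim N^{2-2s},$$
because $8\eta<\delta_0$. By continuity, $\mathcal E\le2C_1N^{2-2s}$ on all of $[0,T]$.

Now (5.7) bounds the $X^{s,\sigma}$ norm by $C(R)T^{C(s,\sigma)}$. This bound is uniform over regular approximations of the data. Parts (a) and (b) can therefore be iterated up to any time, which proves (c). ∎
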